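\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\exs}{ex_{s}}

\begin{document}

\title{\bf Exact Tur\'an numbers of long cycles and paths\\ in strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:} Let $t_q(m)$ be the number of edges of the $q$-partite Tur\'an graph on $m$ vertices. We prove that, for all $n\geq k\geq 3$, the maximum number of arcs in a strong digraph of order $n$ with no cycle of length at least $k$ is
$$2(n-1)+\max_{1\leq q\leq k-2}\big\{(k-2-q)(n-2)+t_q(n-k+1+q)\big\}.$$
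We also determine, for all $n\geq k\geq 4$, the maximum number of arcs in a strong digraph of order $n$ with no path on $k$ vertices. This solves two problems studied by Bermond, Germa, Heydemann and Sotteau in 1980. When $n\leq k^{3/2}/3$, one arc more than the displayed number forces cycles of all lengths from $2$ to $k$. The proofs rest on a sharp bound for the number of arcs spanned by a longest cycle and one of its ears.
\end{minipage}
\end{center}

\section{Introduction}

Digraphs in this paper are finite and have no loops or multiple arcs, but they may have cycles of length two. Paths and cycles are always directed. For undirected graphs, the number of edges that forces a long path or a long cycle was found by Erd\H{o}s and Gallai \cite{EG59}, and Kopylov \cite{K77} gave the exact answers under the natural connectivity assumptions. For digraphs, the basic result is the following.

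\begin{thm}[H\"aggkvist and Thomassen \cite{HT76}, see also \cite{ZL}]
Let $k\geq 2$ and $n=s(k-1)+r$, where $0\leq r<k-1$. A digraph of order $n$ with no cycle of length $k$ has at most $\binom n2+s\binom{k-1}{2}+\binom r2$ arcs.
\end{thm}

The bound is attained by a sequence of complete digraphs with all arcs going from earlier members to later ones. This digraph has no cycle of length at least $k$, but it is not strong when $n\geq k$. The corresponding question for strong digraphs was already considered in \cite{HT76}. Its versions for long cycles and long paths were studied by Bermond, Germa, Heydemann and Sotteau \cite{BGHS80}; see also \cite{H80} and the survey \cite{BT81}.

Write $\exs(n,C_{\geq k})$ for the maximum number of arcs in a strong digraph of order $n$ with no cycle of length at least $k$. Define $\exs(n,C_k)$ and $\exs(n,P_k)$ in the same way, forbidding a cycle or a path with exactly $k$ vertices.

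\begin{problem}\label{Prob}
Determine $\exs(n,C_{\geq k})$ and $\exs(n,P_k)$.
\end{problem}

To our knowledge, only special cases have been solved. For instance, Lewin \cite{L75} proved that $\exs(n,C_{\geq n})=n^2-3n+4$. Heydemann \cite{H82} solved a degree version: if any two non-adjacent vertices of a strong digraph of order $n$ have degree sum at least $2n-2h+1$, where $1\leq h\leq n-1$, then there is a cycle of length at least $\lceil (n-1)/h\rceil+1$.

The closest recent work is on paths in digraphs that need not be strong. Zhou and Li \cite{ZL} found the Tur\'an number of the path for large $n$, Johnston, Palmer and Sarkar \cite{JPS} gave a polynomial threshold for $n$, and Zhang \cite{Z26} settled all orders. Let $t_q(m)$ denote the number of edges in the complete $q$-partite graph on $m$ vertices whose parts, possibly empty, are as equal as possible.

\begin{thm}[Zhang \cite{Z26}]\label{Thm-Zhang}
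For $n>k\geq 1$, the maximum number of arcs in a digraph of order $n$ with no path on $k+1$ vertices is
$\max_{1\leq q\leq k}\{(k-q)(n-1)+t_q(n-k+q)\}$.
\end{thm}

We solve Problem \ref{Prob} for all values of the parameters. For $1\leq q<c<n$, put
$$h(n,c,q)=2(n-1)+(c-1-q)(n-2)+t_q(n-c+q).$$

\begin{thm}\label{Thm-cycle}
For all $n\geq k\geq 3$,
$$\exs(n,C_{\geq k})=\max_{1\leq q\leq k-2}h(n,k-1,q).$$
\end{thm}

\begin{thm}\label{Thm-path}
For all $n\geq k\geq 4$,
$$\exs(n,P_k)=\max_{1\leq q\leq (k-2)/2}h(n,k-1-q,q).$$
\end{thm}

In Theorem \ref{Thm-cycle}, the choice $q=1$ gives $(k-1)n-2k+4$. The choice $q=k-2$ gives $2(n-1)+t_{k-2}(n-1)$, which is the maximum when $n$ is large in terms of $k$. The intermediate values are needed as well: for $n=16$ and $k=10$, both extreme choices give $128$, whereas $q=2$ gives $134$.

Theorem \ref{Thm-Zhang} is the special case of Theorem \ref{Thm-cycle} in which some vertex is joined in both directions to all the others. Zhang's proof repeatedly turns a cycle into a separate strong component, so it leaves the class of strong digraphs. We use a different argument.

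For large $k$ we can also prescribe the length of the cycle.

\begin{thm}\label{Thm-exact}
Let $k\leq n\leq k^{3/2}/3$. Every strong digraph of order $n$ with more than $\exs(n,C_{\geq k})$ arcs contains cycles of all lengths from $2$ to $k$. In particular,
$$\exs(n,C_k)=\max_{1\leq q\leq k-2}h(n,k-1,q).$$
\end{thm}

For odd $k$ this range is best possible up to the constant factor; see the end of Section 3. We do not determine $\exs(n,C_k)$ for all larger $n$.

Bondy \cite{B71} proved that if $C$ is a longest cycle, of length $c$, in a graph of order $n$, then at most $c(n-c)/2$ edges have an end outside $C$. All three of our theorems follow from the next one, whose first part is a version of Bondy's inequality for strong digraphs.

\begin{thm}\label{Thm-main}
Let $D$ be a strong digraph of order $n$, and let $C$ be a longest cycle of $D$, of length $c<n$.\\
(1) At most $c(n-c)+t_{c-1}(n-c)$ arcs of $D$ have an end outside $C$.\\
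(2) There is an integer $q$ with $1\leq q\leq c-1$ such that $D$ has a path on $c+q$ vertices and has at most $h(n,c,q)$ arcs.
\end{thm}

Both parts are sharp, as we show in Subsection 2.2.

We now fix our notation. We write $x\to y$, and say that $x$ \emph{dominates} $y$, if $xy$ is an arc. A \emph{non-arc} is an ordered pair of distinct vertices that is not an arc. A \emph{neighbor} is an in-neighbor or an out-neighbor. The \emph{order} of a path is its number of vertices. We often identify a subdigraph with its vertex set. For disjoint vertex sets $X$ and $Y$, let $a(X)$ and $\bar a(X)$ be the numbers of arcs and non-arcs inside $X$, and let $a(X,Y)$ be the number of arcs between $X$ and $Y$, in either direction. We measure these numbers against a tournament by setting
$$\eps(X)=a(X)-\binom{|X|}{2}=\binom{|X|}{2}-\bar a(X),\qquad \eps(X,Y)=a(X,Y)-|X||Y|.$$
Thus $\eps(X\cup Y)=\eps(X)+\eps(Y)+\eps(X,Y)$.

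An \emph{ear} of a vertex set $S$ is a path in $D-S$ whose first vertex has an in-neighbor in $S$ and whose last vertex has an out-neighbor in $S$. These two neighbors may coincide, and an ear may consist of one vertex. For $x\notin S$, let $\lambda_S(x)\in\{0,1,2\}$ be the number of empty sets among $N^-(x)\cap S$ and $N^+(x)\cap S$. Put $\lambda_S(X)=\sum_{x\in X}\lambda_S(x)$.

Section 2 is devoted to Theorem \ref{Thm-main}, with the lemmas in Subsection 2.1 and the extremal digraphs and the proof in Subsection 2.2. Theorems \ref{Thm-cycle}, \ref{Thm-path} and \ref{Thm-exact} are deduced in Section 3.

\section{Proof of Theorem \ref{Thm-main}}

\subsection{Preliminaries for proving Theorem \ref{Thm-main}}

We repeatedly use the standard count of arcs between a path and a vertex that cannot be inserted into it, as in \cite{BoT77}. The first lemma says that many arcs among the vertices of a path force long paths from many starting points.

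\begin{lem}\label{Lem-rooted}
Let $x_1x_2\cdots x_qz$ be a path in a digraph $D$, and let $X=\{x_1,\ldots,x_q\}$. For $x\in X$, let $g(x)$ be the largest order of a path in $D[X]$ that starts at $x$ and ends at an in-neighbor of $z$. Then
$$a(X)+|N^-(z)\cap X|\leq\sum_{x\in X}g(x).$$
\end{lem}

\begin{proof}
We use induction on $q$. For $q=1$ both sides equal $1$. Let $q\geq 2$, let $X'=X\setminus\{x_1\}$, and let $g'$ be the corresponding function on $X'$. Let $d$ be $a(\{x_1\},X')$, increased by one if $x_1\to z$. Since $g(x_1)=q$, it suffices to show that
$$\sum_{x\in X'}\big(g(x)-g'(x)\big)\geq d-q.$$
As $g\geq g'$ on $X'$, we may assume that $d=q+\kappa$ with $1\leq\kappa\leq q-1$.

Suppose that $g(x)=g'(x)=\ell$ for some $x\in X'$. Take a path $w_1\cdots w_\ell w_{\ell+1}$ with $w_1=x$, $w_{\ell+1}=z$ and $w_1,\ldots,w_\ell\in X'$. For each $1\leq i\leq\ell$, at most one of $w_ix_1$ and $x_1w_{i+1}$ is an arc. The other arcs counted by $d$ are possibly $x_1w_1$, and at most $2(q-1-\ell)$ arcs between $x_1$ and the rest of $X'$. Hence $d\leq 2q-1-\ell$, that is, $\ell<q-\kappa$.

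For $2\leq i\leq\kappa+1$ we have $g'(x_i)\geq q-i+1\geq q-\kappa$. So $g(x_i)>g'(x_i)$ for these $\kappa$ vertices, as required.
\end{proof}

The next lemma is the main step of the paper.

\begin{lem}\label{Lem-ear}
Let $C$ be a longest cycle of a digraph $D$, of length $c=p+1$. Let $X$ be a set of $q\geq 1$ vertices lying on one ear of $C$. Then $q\leq p$, and\\
(i) $\eps(C\cup X)\leq p+\binom{p-q}{2}$;\\
(ii) $\eps(X)+\eps(X,C)+\lambda_C(X)\leq 0$.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_q$ be the vertices of $X$ in their order along the ear. Choose vertices $y,z$ of $C$ such that $y$ dominates the first vertex of the ear and the last vertex of the ear dominates $z$. Add to $D[C\cup X]$ those of the arcs $yx_1,x_1x_2,\ldots,x_{q-1}x_q,x_qz$ that are absent. The new arcs stand for paths of $D$ whose interiors are pairwise disjoint and avoid $C\cup X$. So $C$ is a longest cycle of the new digraph. Adding an arc does not decrease the left side of (i) or of (ii). We may therefore assume that $y\to x_1$ and that $x_1\cdots x_qz$ is a path.

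Write $C=y_0y_1\cdots y_py_{p+1}$, where $y_0=y_{p+1}=z$. We call each $v\in\{0,\ldots,p\}$ a \emph{slot}, and think of it as the arc $y_vy_{v+1}$. Let $I$ be the set of vertices of $X$ with an in-neighbor on $C$, and let $O$ be the set of those with an out-neighbor on $C$. Let $\nu$ be the number of vertices of $X$ that do not dominate $z$. With $g$ as in Lemma \ref{Lem-rooted}, that lemma reads
\begin{equation}\label{eq-g}
\sum_{x\in X}\big(q-g(x)\big)\leq\bar a(X)+\nu .
\end{equation}
For a slot $v$, put
$$\alpha(v)=|N^+(y_v)\cap X|,\qquad
\beta(v)=\begin{cases}|N^-(y_{v+1})\cap X|, & v<p;\\ q, & v=p.\end{cases}$$
Then
\begin{equation}\label{eq-total}
a(X,C)+\nu=\sum_{v=0}^{p}\big(\alpha(v)+\beta(v)\big).
\end{equation}

Let $\gamma(v)$ be the maximum of $g$ on $N^+(y_v)\cap X$, with $\gamma(v)=0$ if this set is empty. If $\gamma(v)>0$, fix a path $L_v$ in $D[X]$ of order $\gamma(v)$ from an out-neighbor of $y_v$ to an in-neighbor of $z$. The cycle $y_0\cdots y_vL_vy_0$ shows that
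\begin{equation}\label{eq-gamma}
v+\gamma(v)\leq p,
\end{equation}
and this also holds when $\gamma(v)=0$. Since $y\to x_1$, some slot has $\gamma(v)=q$, so $q\leq p$. Considering the first out-neighbor of $y_v$ on $x_1\cdots x_q$, we get $\alpha(v)\leq\gamma(v)$. In particular $\alpha(p)=0$. No vertex of $X$ can be inserted into $C$, so
\begin{equation}\label{eq-slot}
\alpha(v)+\beta(v)\leq q\quad\mbox{for every slot } v.
\end{equation}

For $1\leq j\leq q$, define
$$b_j=\max\{s+\gamma(s)-(q-j):\ s\mbox{ is a slot with }\gamma(s)>q-j\}.$$
By this definition and \eqref{eq-gamma}, we have $1\leq b_1<b_2<\cdots<b_q\leq p$. Moreover, $s<b_j$ whenever $\gamma(s)>q-j$. Let $r(v)$ be the number of indices $j$ with $b_j\leq v$. The last observation, applied with $j=r(v)$ when $r(v)\geq1$, gives
\begin{equation}\label{eq-alpha}
\alpha(v)\leq\gamma(v)\leq q-r(v).
\end{equation}

Call the $q$ slots $b_j-1$ \emph{special}, and the other slots \emph{ordinary}. Note that $r(b_j-1)=j-1$. If $y_{b_j-1}\to x$ with $x\in X$, then \eqref{eq-alpha} gives $j\leq q-g(x)+1$. Together with \eqref{eq-g}, this yields
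\begin{equation}\label{eq-special}
\sum_{v\ \mathrm{special}}\alpha(v)\leq\sum_{x\in I}\big(q-g(x)+1\big)\leq\bar a(X)+\nu+|I|.
\end{equation}

A \emph{$j$-tail} is a path that has vertex set $\{y_{b_j},\ldots,y_{p+1}\}$ and ends at $y_{p+1}$.

\begin{claim}\label{Cl-tail}
If $v<p$ and $1\leq j\leq\beta(v)$, then no $j$-tail starts at $y_{v+1}$. Moreover, $\beta(b_j-1)\leq\min\{j,|O|\}-1$ for every $1\leq j\leq q$.
\end{claim}

\begin{proof}
Let $s$ attain the maximum that defines $b_j$, and let $W$ consist of the last $q-j+1$ vertices of $L_s$. For each $w\in W$, the part of $y_0\cdots y_sL_s$ that ends at $w$ has at least $s+\gamma(s)-(q-j)=b_j$ arcs. Since $s<b_j$, it meets a $j$-tail only in $z$. A $j$-tail has $p+1-b_j$ arcs. Hence no vertex of $W$ dominates the first vertex of a $j$-tail, for otherwise there is a cycle of length at least $p+2$.

If $v<p$ and $\beta(v)\geq j$, then $|W|+\beta(v)>q$, so some vertex of $W$ dominates $y_{v+1}$. This proves the first statement. The path $y_{b_j}\cdots y_{p+1}$ is a $j$-tail, so no vertex of $W$ dominates $y_{b_j}$. As $|W|=q-j+1$ and the last vertex of $L_s$ belongs to $W\cap O$, the second statement follows.
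\end{proof}

We can now prove (ii). By Claim \ref{Cl-tail}, the sum of $\beta$ over the special slots is at most $\binom q2-(q-|O|)$. Apply \eqref{eq-slot} to the $c-q$ ordinary slots. Then \eqref{eq-total} and \eqref{eq-special} give
$$a(X,C)\leq q(c-q)+\binom q2-(q-|O|)+\bar a(X)+|I|.$$
Since $\lambda_C(X)=2q-|I|-|O|$, the right side equals $qc-\eps(X)-\lambda_C(X)$. This is (ii).

To prove (i), we shall find many non-arcs inside $C$. Let
$$\Pi=\big\{(j,v):\ v\mbox{ is a slot and }1\leq j\leq\min\{\beta(v),r(v)\}\big\}.$$
Thus $b_j\leq v$ for every $(j,v)\in\Pi$. A pair $(j,v)\in\Pi$ is \emph{closed} if $v=b_j$ or $y_v\to y_{b_j}$. It \emph{covers} a slot $u$ if it is closed and $b_j\leq u<v$. For a slot $u<p$, let $\theta(u)$ be the least $v$ such that some pair $(j,v)$ covers $u$, and let $\theta(u)=p$ if no pair covers $u$. Then $u<\theta(u)\leq p$ and $\theta(0)=p$.

For slots $u,v$ with $u+2\leq v$, define a set of two ordered pairs, called a \emph{cell}, by
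$$\Gamma(u,v)=\begin{cases}\{y_vy_{u+1},\ y_uy_v\}, & v\leq\theta(u);\\
\{y_vy_{u+1},\ y_uy_{v+1}\}, & v>\theta(u).\end{cases}$$
For $1\leq u<p$, let $\sigma(u)$ be the ordered pair $y_uy_{\theta(u)+1}$. Each of these ordered pairs consists of two distinct vertices. The cells are pairwise disjoint, and the pairs $\sigma(u)$ are distinct and lie in no cell.

\begin{claim}\label{Cl-late}
If $v>\theta(u)$, then $\Gamma(u,v)$ contains a non-arc.
\end{claim}

\begin{proof}
Put $w=\theta(u)$. Since $w<p$, some pair $(j,w)$ covers $u$. So $b_j\leq u<w$, $y_w\to y_{b_j}$ and $j\leq\beta(w)$. If both members of $\Gamma(u,v)$ are arcs, then
$$y_{w+1}\cdots y_v\ \ y_{u+1}\cdots y_w\ \ y_{b_j}\cdots y_u\ \ y_{v+1}\cdots y_{p+1}$$
is a $j$-tail, contrary to Claim \ref{Cl-tail}.
\end{proof}

\begin{claim}\label{Cl-ordinary}
If $u$ is ordinary, then at least $q-r(u)$ of the cells $\Gamma(u,v)$ contain a non-arc.
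\end{claim}

\begin{proof}
We may assume that $j:=r(u)+1\leq q$. As $u$ is ordinary, $b_j\geq u+2$. Let $s$ attain the maximum that defines $b_j$. If $\gamma(s)>q-j+1$, then $j\geq2$ and $b_{j-1}\geq b_j-1>u$, contradicting $r(u)=j-1$. Hence $\gamma(s)=q-r(u)$ and $s=b_j-1>u$.

Let $J$ be the set of slots $v>s$ with $y_u\to y_v\to y_{u+1}$. If $J\neq\emptyset$, let $v_1$ and $v_2$ be its least and greatest elements. The cycle
$$y_0\cdots y_u\ \ y_{v_1}\cdots y_{v_2}\ \ y_{u+1}\cdots y_s\ \ L_s\ \ y_0$$
has length at least $s+1+|J|+\gamma(s)$, and so $p-s-|J|\geq\gamma(s)$. If $J=\emptyset$, the same inequality holds by \eqref{eq-gamma}. Thus there are at least $q-r(u)$ slots $v>s$ outside $J$. For each of them, $\Gamma(u,v)$ contains a non-arc. This follows from the definition of $J$ if $v\leq\theta(u)$, and from Claim \ref{Cl-late} otherwise.
\end{proof}

\begin{claim}\label{Cl-count}
$\displaystyle\bar a(C)\geq|\Pi|-q+\sum_{u\ \mathrm{ordinary}}\big(q-r(u)\big)$.
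\end{claim}

\begin{proof}
For each $j$ that occurs in a closed pair, discard from $\Pi$ the closed pair $(j,v)$ with the least $v$. At most $q$ pairs are discarded. By Claim \ref{Cl-ordinary}, it suffices to assign distinct non-arcs to the remaining pairs, without using any cell $\Gamma(u,v)$ with $u$ ordinary.

Let $(j,v)$ be a remaining pair, and let $u=b_j-1$, which is special. If $(j,v)$ is not closed, then $v\geq u+2$ and $y_vy_{u+1}\in\Gamma(u,v)$ is a non-arc. If $v>\theta(u)$, then $\Gamma(u,v)$ contains a non-arc by Claim \ref{Cl-late}. In these two cases we assign to $(j,v)$ a non-arc of $\Gamma(u,v)$. Different pairs use different cells.

Now let $(j,v)$ be closed with $v\leq\theta(u)$. Since it was not discarded, there is a closed pair $(j,w)$ with $b_j\leq w<v$. In particular $y_v\to y_{b_j}$. Let $s$ be the least slot with $b_j\leq s<v$ and $\theta(s)\geq v$. It exists because $\theta(v-1)\geq v$. As $(j,v)$ covers $s$, we have $\theta(s)=v$.

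We show that $j\leq\beta(s)$. Suppose first that $s=b_j$. The pair $(j,w)$ does not cover $s$, because $w<\theta(s)$. So $w=s$ and $j\leq\beta(s)$. Suppose next that $s>b_j$. Then $\theta(s-1)<v$, so some pair $(j',w')$ with $w'<v$ covers $s-1$. This pair covers neither $s$ nor $u$, because $\theta(s)\geq v$ and $\theta(u)\geq v$. It follows that $w'=s$ and $b_{j'}>u$. Hence $j\leq j'\leq\beta(s)$.

If $y_s\to y_{v+1}$, then
$$y_{s+1}\cdots y_v\ \ y_{b_j}\cdots y_s\ \ y_{v+1}\cdots y_{p+1}$$
is a $j$-tail, contrary to Claim \ref{Cl-tail}. So $\sigma(s)=y_sy_{v+1}$ is a non-arc, and we assign it to $(j,v)$. The slot $s$ determines the pair $(j,v)$: we have $v=\theta(s)$, and $b_j-1$ is the greatest slot $u'<s$ with $\theta(u')\geq v$. Thus no non-arc is assigned twice.
\end{proof}

For every slot $v$ we have
$$\alpha(v)+\beta(v)\leq\min\{\beta(v),r(v)\}+q-r(v).$$
Indeed, this is \eqref{eq-alpha} if $\beta(v)\leq r(v)$, and it is \eqref{eq-slot} otherwise. We use this bound for the ordinary slots. For a special slot $v$, Claim \ref{Cl-tail} gives $\beta(v)=\min\{\beta(v),r(v)\}$. Therefore, by \eqref{eq-total}, \eqref{eq-special} and Claim \ref{Cl-count},
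\begin{align*}
a(X,C)+\nu&\leq|\Pi|+\sum_{v\ \mathrm{ordinary}}\big(q-r(v)\big)+\sum_{v\ \mathrm{special}}\alpha(v)\\
&\leq\bar a(C)+q+\bar a(X)+\nu+|I|.
\end{align*}
So $a(X,C)\leq\bar a(C)+\bar a(X)+2q$, and
$$\eps(C\cup X)\leq\binom c2+\binom q2+2q-cq=p+\binom{p-q}{2}.$$
This proves (i).
\end{proof}

The last two lemmas use strong connectivity. The first one bounds the number of arcs between a longest ear and a further vertex.

\begin{lem}\label{Lem-insert}
Let $D$ be strong, let $Q$ be a longest ear of a vertex set $S$, and let $x\notin S\cup Q$. Then
$$\eps(\{x\},Q)\leq\lambda_S(x)-\lambda_{S\cup Q}(x)-1.$$
\end{lem}

\begin{proof}
Write $Q=v_1\cdots v_\ell$. Put $U_0=U_{\ell+1}=S$ and $U_i=\{v_i\}$ for $1\leq i\leq\ell$. For $0\leq i\leq\ell$, let $e_i$ be the number of true statements among ``$x$ has an in-neighbor in $U_i$'' and ``$x$ has an out-neighbor in $U_{i+1}$''. Then
$$\sum_{i=0}^{\ell}e_i=a(\{x\},Q)+2-\lambda_S(x).$$
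No path in $D-(S\cup Q)$ starts at an out-neighbor of a vertex of $U_i$ and ends at an in-neighbor of a vertex of $U_{i+1}$, since it would extend $Q$ to a longer ear. In particular $e_i\leq 1$ for all $i$.

Suppose that $x$ has no in-neighbor in $S\cup Q$. A shortest path from $S\cup Q$ to $x$ starts in some $U_i$ with $0\leq i\leq\ell$. Then $x$ has no out-neighbor in $U_{i+1}$, so $e_i=0$. By symmetry, some $e_i$ also vanishes if $x$ has no out-neighbor in $S\cup Q$. If $x$ has no neighbor in $S\cup Q$ at all, then all $\ell+1\geq2$ terms vanish. In every case $\sum_ie_i\leq\ell+1-\lambda_{S\cup Q}(x)$, and the lemma follows.
\end{proof}

\begin{lem}\label{Lem-disjoint}
Let $C$ and $Z$ be vertex-disjoint cycles of a strong digraph. If some vertex of $Z$ has a neighbor on $C$, then all such vertices lie on one ear of $C$.
\end{lem}

\begin{proof}
Let $I$ be the set of vertices of $Z$ with an in-neighbor on $C$. Reversing all arcs if necessary, we may assume that $I\neq\emptyset$. Let $O$ be the set of vertices of $Z$ from which there is a path to $C$ with no inner vertex in $C\cup Z$. Then $O\neq\emptyset$, and $I\cup O$ contains every vertex of $Z$ that has a neighbor on $C$.

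Order $I\cup O$ cyclically along $Z$. Some $u\in O$ has its successor $v$ in $I$, where $v=u$ if $|I\cup O|=1$. Otherwise, going once around from a vertex of $O$, we would find every member in $O\setminus I$. The subpath of $Z$ from $v$ to $u$ contains $I\cup O$. Followed by the inner vertices of a path that shows $u\in O$, it is an ear of $C$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-main}}

We begin with the extremal digraphs. For $1\leq q<c<n$, let $H(n,c,q)$ be the digraph on $\{z\}\cup V_0\cup V_1\cup\cdots\cup V_q$ defined as follows.

\smallskip
\noindent
$\bullet$ $V_0$ induces a complete digraph of order $c-1-q$, and may be empty.\\
$\bullet$ $V_1,\ldots,V_q$ are independent sets, as equal as possible, with $n-c+q$ vertices in total.\\
$\bullet$ All arcs from $V_i$ to $V_j$ are present for $i<j$, and there are no arcs from $V_j$ to $V_i$.\\
$\bullet$ The vertex $z$ is joined in both directions to all other vertices.
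\smallskip

The digraph $H(n,c,q)-z$ belongs to the family used for Theorem \ref{Thm-Zhang} in \cite{Z26}. Clearly $H(n,c,q)$ is strong and has $h(n,c,q)$ arcs. A path that avoids $z$ contains at most one vertex from each of $V_1,\ldots,V_q$. Consequently a longest cycle of $H(n,c,q)$ has length $c$, and every path has at most $c+q$ vertices. This shows that Theorem \ref{Thm-main}(2) is sharp. The digraph $H(n,c,c-1)$ gives equality in Theorem \ref{Thm-main}(1).

Put
$$\bar t_q(m)=\binom m2-t_q(m)=\sum_{i=0}^{m-1}\lfloor i/q\rfloor .$$
The digraph $H(n,c,q)$ has $n-1+\binom{c-1-q}{2}$ cycles of length two. Its number of non-adjacent pairs is $\bar t_q(n-c+q)=\bar t_q(n-c)+n-c$. Hence
\begin{equation}\label{eq-h}
h(n,c,q)=\binom n2+c-1+\binom{c-1-q}{2}-\bar t_q(n-c).
\end{equation}
In particular, $h(n,c,q)$ is increasing in $c$. In terms of $\eps$, Theorem \ref{Thm-main} takes the following form.

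\medskip
\noindent
{\bf Theorem \ref{Thm-main}$'$.} {\it Let $D$ be a strong digraph of order $n$, and let $C$ be a longest cycle of $D$, of length $c=p+1<n$.\\
(1) $\eps(D)\leq\eps(C)-\bar t_p(n-c)$.\\
(2) For some $q$ with $1\leq q\leq p$, the digraph $D$ has a path on $c+q$ vertices and
$$\eps(D)\leq p+\binom{p-q}{2}-\bar t_q(n-c).$$}

\begin{proof}[\bf Proof of Theorem \ref{Thm-main}$'$]
Let $S_0=V(C)$. As long as $S_j\neq V(D)$, let $Q_j$ be a longest ear of $S_j$, and put $S_{j+1}=S_j\cup V(Q_j)$. Such an ear exists because $D$ is strong. We obtain paths $Q_0,Q_1,\ldots$ that partition $V(D)\setminus V(C)$. Let $q_j$ be the order of $Q_j$, and let $q=\max_jq_j$. Note that $q$ may exceed $q_0$.

By induction, each $D[S_j]$ is strong. So $Q_j$ is a subpath of a cycle $Z_j$ that contains a vertex of $S_j$. Hence $q_j\leq p$ for every $j$.

If $Z_j$ meets $C$, then $Q_j$ is contained in an ear of $C$. We can then traverse all of $C$ and continue along this ear. If $Z_j$ is disjoint from $C$, we can traverse all of $C$, follow a shortest path from $C$ to $Z_j$, and traverse all of $Z_j$. In both cases $D$ has a path on $c+q_j$ vertices. In particular, it has a path on $c+q$ vertices.

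For $0\leq i\leq p$ and $X\subseteq V(D)\setminus V(C)$, put
$$F(i)=\binom{p-i}{2},\qquad\psi(X)=\eps(X)+\eps(X,C)+\lambda_C(X).$$
The function $F$ is non-increasing.

\begin{claim}\label{Cl-psi}
$\psi(Q_j)\leq\min\{0,\,F(q_j)-F(q_0)\}$ for every $j$.
\end{claim}

\begin{proof}
Let $X$ be the set of vertices of $Q_j$ that have a neighbor on $C$. If $X\neq\emptyset$, then $X$ lies on one ear of $C$. We saw this above when $Z_j$ meets $C$, and it follows from Lemma \ref{Lem-disjoint} otherwise. So $|X|\leq q_0$ by the choice of $Q_0$, and $\psi(X)\leq0$ by Lemma \ref{Lem-ear}(ii). Both inequalities also hold if $X=\emptyset$.

Add the other vertices of $Q_j$ to $X$ one at a time. They have no neighbors on $C$. Thus, when the set grows from $i-1$ to $i$ vertices, $\psi$ changes by at most
$$(i-1)-c+2=i-p=F(i)-F(i-1).$$
It follows that $\psi(Q_j)\leq F(q_j)-F(|X|)$. Since $|X|\leq\min\{q_j,q_0\}$, the claim follows.
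\end{proof}

Let $x$ be a vertex of $Q_j$ with $j\geq 1$. Apply Lemma \ref{Lem-insert} to $S_i$ and $Q_i$ for each $i<j$. The sum telescopes, and we get
$$\sum_{i<j}\eps(\{x\},Q_i)\leq\lambda_C(x)-\lambda_{S_j}(x)-j\leq\lambda_C(x)-j.$$
Summing over all such $x$ gives
\begin{equation}\label{eq-sum}
\eps(D)\leq\eps(C\cup Q_0)+\sum_{j\geq1}\psi(Q_j)-\sum_{j\geq 1}jq_j.
\end{equation}
List the vertices of $Q_0,Q_1,\ldots$ in this order, and number them from $0$ to $n-c-1$. The vertex with number $i$ lies on a path $Q_j$ with $j\geq\lfloor i/q\rfloor$. Hence
\begin{equation}\label{eq-turan}
\sum_{j\geq1}jq_j\geq\bar t_q(n-c)\geq\bar t_p(n-c).
\end{equation}

Claim \ref{Cl-psi} gives $\psi(Q_j)\leq0$ for all $j$. In particular, $\eps(C\cup Q_0)\leq\eps(C)$. Now (1) follows from \eqref{eq-sum} and \eqref{eq-turan}.

For (2), Lemma \ref{Lem-ear}(i) gives $\eps(C\cup Q_0)\leq p+F(q_0)$. We also have
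$$\sum_{j\geq1}\psi(Q_j)\leq F(q)-F(q_0).$$
If $q=q_0$, this holds because every term is non-positive. If $q>q_0$, apply the second bound of Claim \ref{Cl-psi} to one ear of order $q$, and the first bound to all the others. By \eqref{eq-sum} and \eqref{eq-turan}, we conclude that $\eps(D)\leq p+F(q)-\bar t_q(n-c)$.
\end{proof}

\section{Proofs of Theorems \ref{Thm-cycle}, \ref{Thm-path} and \ref{Thm-exact}}

The first two theorems follow from Theorem \ref{Thm-main}(2) and the monotonicity of $h$.

\begin{proof}[\bf Proof of Theorem \ref{Thm-cycle}]
The digraphs $H(n,k-1,q)$ give the lower bound. Let $D$ be a strong digraph of order $n$ whose longest cycle has length $c\leq k-1$. By Theorem \ref{Thm-main}(2), there is a $q$ with $1\leq q\leq c-1\leq k-2$ such that $a(D)\leq h(n,c,q)\leq h(n,k-1,q)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-path}]
For $1\leq q\leq(k-2)/2$, the digraph $H(n,k-1-q,q)$ is defined and has no path on $k$ vertices. This gives the lower bound.

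Let $D$ be a strong digraph of order $n$ with no path on $k$ vertices, and let $c$ be the length of a longest cycle. Then $c<k\leq n$. Take $q$ as in Theorem \ref{Thm-main}(2). We have $c+q\leq k-1$ and $q\leq c-1$, so $q\leq(k-2)/2$. Moreover, $a(D)\leq h(n,c,q)\leq h(n,k-1-q,q)$.
\end{proof}

For Theorem \ref{Thm-exact}, we use Theorem \ref{Thm-main}(1) to show that a longest cycle spans enough arcs to induce a pancyclic digraph. This way of passing from long cycles to cycles of a given length is due to Bondy \cite{B71}; Li and Ning \cite{LN21} applied it to bipartite graphs. We need the following result.

\begin{theoremA}[H\"aggkvist and Thomassen \cite{HT76}]\label{Thm-HT}
A hamiltonian digraph of order $c$ with at least $\frac12c(c+1)-1$ arcs contains cycles of all lengths from $2$ to $c$.
\end{theoremA}

\begin{proof}[\bf Proof of Theorem \ref{Thm-exact}]
The hypothesis implies that $k\geq9$. Put $q=\lfloor k/3\rfloor$. We first show that
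\begin{equation}\label{eq-dense}
h(n,k-1,q)\geq\binom n2+n-2.
\end{equation}
By \eqref{eq-h}, this is equivalent to $\bar t_q(n-k+1)+n-k\leq\binom{k-2-q}{2}$. Since $\bar t_q(m)\leq m(m-1)/(2q)$ and $2q+1\leq k$, we have
$$\bar t_q(n-k+1)+n-k\leq\frac{(n-k)(n-k+1+2q)}{2q}\leq\frac{n(n-k)}{2q}.$$
So it suffices to check that $n(n-k)\leq q(k-2-q)(k-3-q)$. Now
$$27n(n-k)\leq3k^3-9k^{5/2},\qquad 27q(k-2-q)(k-3-q)\geq(k-2)(2k-6)(2k-9),$$
and
$$(k-2)(2k-6)(2k-9)-(3k^3-9k^{5/2})=k^2(k+9\sqrt k-38)+114k-108.$$
The last expression equals $756$ for $k=9$. It is also positive for $k\geq10$, since then $k+9\sqrt k>38$. This proves \eqref{eq-dense}.

Let $D$ be a strong digraph of order $n$ with more than $\exs(n,C_{\geq k})$ arcs. A longest cycle $C$ of $D$ has length $c\geq k$. By Theorem \ref{Thm-cycle} and \eqref{eq-dense}, we have $\eps(D)\geq n-1$. Also $\eps(C)\geq\eps(D)$. This is trivial if $c=n$, and it follows from Theorem \ref{Thm-main}$'$(1) if $c<n$. Thus
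$$a(C)\geq\binom c2+n-1\geq\frac12c(c+1)-1.$$
By Theorem \ref{Thm-HT}, the digraph $D[C]$ contains cycles of all lengths from $2$ to $c$. Hence $\exs(n,C_k)\leq\exs(n,C_{\geq k})$, and the reverse inequality is immediate.
\end{proof}

Finally, we show that the conclusion of Theorem \ref{Thm-exact} fails if $k\geq3$ is odd and $n\geq2k^{3/2}$. For $1\leq q\leq k-2$, convexity gives
$$\bar t_q(n-k+1)\geq\bar t_k(n-k)\geq\frac{(n-k)(n-2k)}{2k}\geq\frac{k^2}{2}\geq k-2+\binom{k-2-q}{2}.$$
So $\exs(n,C_{\geq k})\leq\binom n2$ by Theorem \ref{Thm-cycle} and \eqref{eq-h}. On the other hand, the balanced complete bipartite digraph is strong, has $\lfloor n^2/2\rfloor>\binom n2$ arcs, and contains no odd cycle.

\end{document}
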